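\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fl}{\mathscr F_{1,2}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\bM}{\overline{M}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\TS}{\mathrm T^1S}
\newcommand{\Dcff}{\mathscr D^{\mathrm{cff}}}

\newtheorem{theo}{Theorem}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
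\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of Concave Foliated Flag Structures]{A Short Proof of the Classification of Concave Foliated Flag Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nolte and Riestenberg proved that the concave foliated flag structures on the unit tangent bundle of a closed hyperbolic surface form three copies of the $\SL_3(\R)$ Hitchin component. We give a short proof of their theorem.

The proof also shows that concavity along the weakly stable foliation is enough by itself to make the holonomy Hitchin.
\end{abstract}

\maketitle
\stepcounter{section}

The Hitchin component $\Hit_n(S)$ of a closed surface $S$ is a space of representations $\pi_1(S)\to\PSL_n(\R)$ that generalizes Teichm\"uller space \cite{Hit}. A basic problem is to recognize, from their geometry, the structures on manifolds that have these representations as holonomies. Choi and Goldman solved it for $n=3$ with convex projective structures on $S$ \cite{Gol,CG}. Guichard and Wienhard solved it for $n=4$ with foliated projective structures on the unit tangent bundle $\TS$ \cite{GW08}.

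Nolte and Riestenberg \cite{NR} found a second solution for $n=3$, in the foliated style of Guichard--Wienhard. Their structures are modelled on the flag manifold $\Fl$ of $\R^3$, and the weakly stable leaves develop over complements of convex sets. Nothing is assumed about the holonomy, and the developing map is not assumed to be a covering. Their proof recovers this information through a long analysis of the eigenspaces of individual holonomies.

This paper shows that the eigenspace analysis can be omitted. One commutator rules out the degenerate case, and an invariant convex curve then appears almost at once.

\subsection{Main Results}
Let $S$ be a closed oriented hyperbolic surface and let $\Gamma=\pi_1(S)$. Write $q\colon\pi_1(\TS)\to\Gamma$ for the projection and $\Dcff$ for the moduli space of concave foliated flag structures on $\TS$. A Hitchin representation $\rho\colon\Gamma\to\SL_3(\R)$ determines three \emph{model} structures with holonomy $\rho\circ q$, which are said to have transverse, positive tangent, and negative tangent \emph{type}. The definitions are in \S\ref{s-structures}. We prove the two main theorems of \cite{NR}.

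\begin{theo}[Moduli Space; Nolte--Riestenberg]\label{thm-moduli}
Every concave foliated flag structure on $\TS$ has holonomy $\rho\circ q$ for some Hitchin representation $\rho$. The space $\Dcff$ has exactly three connected components, and taking the conjugacy class of $\rho$ maps each of them homeomorphically onto $\Hit_3(S)$.
\end{theo}

\begin{theo}[Classification; Nolte--Riestenberg]\label{thm-class}
Each equivalence class of concave foliated flag structures on $\TS$ contains a model structure. The class determines the type of the model, and it determines the Hitchin representation up to conjugacy.
\end{theo}

The definition of these structures places one condition on weakly stable leaves and another on geodesic leaves. In \cite{NR} both are used to identify the holonomy. We use only the first, which gives a stronger statement.

\begin{propo}[One Foliation Suffices]\label{prop-one}
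Suppose that a $(\SL_3(\R),\Fl)$-structure on $\TS$ develops every lifted weakly stable leaf onto a lift of a concave domain. Then its holonomy is $\rho\circ q$ for a Hitchin representation $\rho$.
\end{propo}

\subsection{Context and Prior Work}
The only earlier proof of Theorems \ref{thm-moduli} and \ref{thm-class} that we know is the original one in \cite[\S5]{NR}. We assume none of its lemmas, but we keep several of its ideas. The definitions and the models come from \cite{NR}. So do the candidate limit curve and its injectivity, the semicontinuity of the concave domains and its use under iteration, and the plan of trapping the curve outside these domains and taking its convex hull. The use of centrality to factor the holonomy and the three invariant lines at a closed geodesic are also there. The final comparison with a model developing map goes back to \cite{GW08}. The points where our argument differs are listed at the start of \S\ref{s-class}.

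Passing to limits of normalized matrices is a classical device of Furstenberg \cite{Fur}, and it is standard to combine it with a boundary map whose image spans. Canary and Tsouvalas \cite{CT} use spanning boundary maps to produce invariant convex domains in higher dimensions. In our dimension spanning is not enough, because of the non-Hitchin examples of Barbot \cite{Bar01,Bar10}. Among Anosov representations in $\SL_3(\R)$, the Hitchin ones are those whose limit curve in $\RP^2$ is null-homotopic (see \cite[\S6]{Bar10} and \cite[Theorem 4.5]{BCP}). That criterion does not apply directly here, since the holonomy is not known in advance to be Anosov.

Apart from elementary facts about hyperbolic surfaces and convex sets, and invariance of domain, we use only the standard description of Hitchin representations by limit curves (Theorem \ref{thm-hitchin}). The proof in \cite{NR} relies on the same description.

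\subsection{Outline}
Background is collected in \S\ref{s-background}. In \S\ref{s-structures} we define the structures and construct the models. The three results above are proved in \S\ref{s-class}.

\section{Conventions and Background}\label{s-background}

A \emph{line} is a projective line in $\RP^2$, and $u+v$ is the line through distinct points $u$ and $v$. The $3$-manifold $\Fl$ consists of the pairs $(v,l)$ in which $v$ is a point of the line $l$. A \emph{properly convex domain} is a nonempty open subset of $\RP^2$ that is bounded and convex in some affine chart.

\subsection{Unit Tangent Bundles}
Let $\bM$ be the connected space of positively oriented triples of distinct points in the circle $\partial\Gamma$. We identify $\bM$ with the unit tangent bundle of the hyperbolic plane, so that $M=\bM/\Gamma$ is $\TS$. The weakly stable foliation $\cF$ and the geodesic foliation $\cG$ of $M$ lift to foliations of $\bM$. Their leaves through $(x,y,z)$ are the set $f_x$ of triples with first entry $x$, and the set $g_{xz}$ of triples with first entry $x$ and last entry $z$. The leaves $g_{xz}$ are the orbits of the geodesic flow $\phi_t$.

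Write $\partial\Gamma=\R/\Z$. The universal cover of $M$ is
\[ \tM=\{(x,y,z)\in\R^3 \mid x<y<z<x+1\}, \]
and we use the same notation for its leaves. The group $\bG=\pi_1(M)$ consists of all lifts to $\R$ of elements of $\Gamma$. The kernel of $q$ is generated by the central element $\tau(x)=x+1$.

A fixed point $w\in\R$ of $\gamma\in\bG$ is \emph{attracting} if $\gamma$ moves all nearby points, on both sides, towards $w$. We need three facts.
\begin{enumerate}
\item[(D1)] The action of $\Gamma$ on $\partial\Gamma$ is minimal, and hence so is the action of $\bG$ on $\R$.
\item[(D2)] Each $\gamma\in\Gamma-\{e\}$ has two fixed points $\gamma^\pm$, and $\gamma^nt\to\gamma^+$ for $t\neq\gamma^-$. The \emph{pole-pairs} $(\gamma^-,\gamma^+)$ are dense in $\partial\Gamma\times\partial\Gamma$. One lift of $\gamma$ fixes all preimages of $\gamma^\pm$ in $\R$, and the preimages of $\gamma^+$ are attracting for it. In particular, attracting fixed points are dense in $\R$.
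\item[(D3)] Some element of the commutator subgroup $[\bG,\bG]$ has an attracting fixed point.
\end{enumerate}
The first two are classical. For (D3), apply (D2) to a nontrivial commutator in $\Gamma$. The resulting lift is $c\tau^k$, with $c$ a commutator in $\bG$. By the standard presentation of $\pi_1(\TS)$, the element $\tau^{\chi(S)}$ is a product of commutators. So $(c\tau^k)^{|\chi(S)|}$ lies in $[\bG,\bG]$.

\subsection{Convex Curves and Hitchin Representations}
Give $\mathrm{Hom}(\Gamma,\SL_3(\R))/\SL_3(\R)$ the quotient topology. Then $\Hit_3(S)$ is the connected component that contains the discrete faithful representations into $\mathrm{SO}_0(2,1)$.

\begin{theorem}[Limit Curves]\label{thm-hitchin}
Let $\rho\colon\Gamma\to\SL_3(\R)$ be a representation.
\begin{enumerate}
\item If some continuous $\rho$-equivariant map $\partial\Gamma\to\RP^2$ sends any three distinct points to non-collinear points, then $\rho$ is Hitchin.
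\item If $\rho$ is Hitchin, there is a $\rho$-equivariant homeomorphism $\xi^1_\rho$ from $\partial\Gamma$ onto the boundary of a properly convex domain $\Omega_\rho$. This boundary is strictly convex and $C^1$. For $\gamma\ne e$, the matrix $\rho(\gamma)$ has three real eigenvalues of distinct moduli, and its top eigenline is $\xi^1_\rho(\gamma^+)$.
\item For $\rho$ Hitchin, let $\xi^2_\rho(x)$ be the tangent line to $\partial\Omega_\rho$ at $\xi^1_\rho(x)$. Then $\xi^1_\rho(x)$ and $\xi^2_\rho(x)$ are jointly continuous in $(\rho,x)$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are the case $n=3$ of \cite[Th\'eor\`eme 1]{Gui} and \cite[Theorems 1.4 and 1.5, and \S3]{Lab}. In this dimension they go back to \cite{Gol,CG}. Part (3) is \cite[Theorem 5.13]{GW12}. By (2) and (D2), the curve $\xi^1_\rho$ is determined by $\rho$, and so is natural under conjugation.

We abbreviate $\xi^k_\rho(x)$ to $x^k$. By strict convexity, $x^2\cap\overline{\Omega}_\rho=\{x^1\}$. We will also use the following fact, which one sees by making the lines through $v$ vertical in an affine chart containing $\overline\Omega_\rho$.
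\begin{enumerate}
\item[(T)] A point $v\notin\overline\Omega_\rho$ lies on exactly two tangent lines $a^2$ and $b^2$. Any other line through $v$ that meets $\overline\Omega_\rho$ meets each of the two arcs of $\partial\Omega_\rho-\{a^1,b^1\}$ exactly once.
\end{enumerate}

\section{Geometric Structures}\label{s-structures}

The definitions and models in this section are those of \cite[\S3]{NR}. We prove everything about the models that is needed later.

\subsection{Foliated Flag Structures}
A \emph{concave domain} is a set $B=\RP^2-(\overline C\cup L)$, where $C$ is a properly convex domain and $L$ is a supporting line of $C$. Both are determined by $B$: the domain $C$ is the interior of $\RP^2-B$, and $L$ is the only line disjoint from $B$. The \emph{lift} of a set $X\subset\RP^2$ about a point $o\notin X$ is $\{(v,v+o)\mid v\in X\}\subset\Fl$. A \emph{segment} is an interval in a line whose closure is not the whole line.

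A \emph{developing pair} $(\dev,\hol)$ consists of a homomorphism $\hol\colon\bG\to\SL_3(\R)$ and a $\hol$-equivariant local homeomorphism $\dev\colon\tM\to\Fl$.

\begin{definition}[Concave Foliated Flag Structure]\label{def-cff}
Let $(\cF',\cG')$ be the image of $(\cF,\cG)$ under a homeomorphism of $M$ isotopic to the identity. Together with a developing pair $(\dev,\hol)$, it forms a \emph{concave foliated flag structure} if
\begin{enumerate}
\item[(F)] $\dev$ maps each lifted leaf of $\cF'$ onto a lift of a concave domain, and
\item[(G)] $\dev$ maps each lifted leaf of $\cG'$ onto a lift of a segment.
\end{enumerate}
This structure is \emph{equivalent} to $(G\circ\dev\circ\widetilde\varphi,\ G\,\hol\,G^{-1},\ \varphi^*\cF',\ \varphi^*\cG')$ whenever $G\in\SL_3(\R)$ and $\varphi$ is a homeomorphism of $M$ isotopic to the identity. Here $\widetilde\varphi$ is obtained by lifting an isotopy.
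\end{definition}

Every structure is equivalent to one whose foliations are $(\cF,\cG)$. Let $\mathscr P$ be the space of these, with the compact-open topology on $\dev$ and $\hol$. The moduli space $\Dcff$ is the quotient of $\mathscr P$ by equivalence, with the quotient topology.

\subsection{Developing Maps}
Fix a Hitchin representation $\rho$. For $x\in\partial\Gamma$, consider the concave domain
\[ E_x=\RP^2-(\overline\Omega_\rho\cup x^2). \]
Let $m=(x,y,z)\in\bM$. By (T), the line $y^1+(x^2\cap z^2)$ meets $\partial\Omega_\rho$ in one further point $\hat y^1$, and $y\mapsto\hat y$ is a bijection from one arc of $\partial\Gamma-\{x,z\}$ to the other. Put
\[ p^{\tr}(m)=(x^1+z^1)\cap y^2,\qquad p^+(m)=y^2\cap z^2,\qquad p^-(m)=\hat y^2\cap z^2. \]
Each of these points lies in $E_x$. For $\bullet\in\{\tr,+,-\}$, define
\[ \Phi^\bullet_\rho(m)=\bigl(p^\bullet(m),\,p^\bullet(m)+x^1\bigr)\in\Fl,\qquad \cS^\bullet_{xz}=p^\bullet(g_{xz}). \]
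The maps $\Phi^\bullet_\rho$ are called $\Phi_{\tr}$ and $\Phi_{\tan,\pm}$ in \cite{NR}. They are $\rho$-equivariant and natural under conjugation. They are jointly continuous in $(\rho,m)$ by Theorem \ref{thm-hitchin}(3). For $p^-$ this uses the continuity of $\hat y$, which holds because $\hat y$ is the only point of the closed arc opposite $y$ whose image lies on $y^1+(x^2\cap z^2)$.

\begin{proposition}[Models]\label{prop-models}
Let $\bullet\in\{\tr,+,-\}$.
\begin{enumerate}
\item The map $\Theta^\bullet(m)=(x,p^\bullet(m))$ is a homeomorphism from $\bM$ onto $\{(x,v)\mid v\in E_x\}$.
\item We have $\cS^{\tr}_{xz}=(x^1+z^1)\cap E_x=(x^1+z^1)-\overline\Omega_\rho$. The sets $\cS^+_{xz}$ and $\cS^-_{xz}$ are the two components of $z^2\cap E_x=z^2-\{z^1,x^2\cap z^2\}$.
\item The lift of $\Phi^\bullet_\rho$ to $\tM$, with holonomy $\rho\circ q$, belongs to $\mathscr P$.
\end{enumerate}
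\end{proposition}

The structure in (3) is the \emph{model of type $\bullet$} associated to $\rho$.

\begin{proof}
(1) By invariance of domain, it suffices to show that $p^\bullet\colon f_x\to E_x$ is bijective. Let $v\in E_x$, and let $a^2,b^2$ be the tangent lines through $v$. Then $x\notin\{a,b\}$. Label them so that $(x,a,b)$ is positively oriented.

Now $p^+(x,y,z)=v$ exactly when $(y,z)=(a,b)$, and $p^-(x,y,z)=v$ exactly when $(\hat y,z)=(b,a)$. Also $p^{\tr}(x,y,z)=v$ exactly when $z^1\in x^1+v$ and $y\in\{a,b\}$. By (T), the first condition determines $z$, and $\{x,z\}$ separates $a$ from $b$. So exactly one choice of $y$ gives a positively oriented triple.

(2) For fixed $x$, the sets $(x^1+z^1)\cap E_x$ are pairwise disjoint, and each contains $\cS^{\tr}_{xz}$. Equality follows from (1). The sets $\cS^\pm_{xz}$ are traced out by $w^2\cap z^2$ as $w$ runs over the two arcs of $\partial\Gamma-\{x,z\}$. They are connected, and by (T) they partition $z^2\cap E_x$.

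(3) Conditions (F) and (G) follow from (1) and (2). By invariance of domain, it remains to check that $\Phi^\bullet_\rho$ is locally injective. Suppose that $m_n\neq m_n'$ have the same image $(v_n,l_n)$ and that both tend to $m\in f_x$. Their first entries differ, by (1). So $l_n$ passes through two distinct points of $\partial\Omega_\rho$ that tend to $x^1$. Since $\partial\Omega_\rho$ is $C^1$, we get $l_n\to x^2$. Hence $p^\bullet(m)\in x^2$, which contradicts $p^\bullet(m)\in E_x$.
\end{proof}

The next lemma will show that the type cannot jump, either within one structure or in a family.

\begin{lemma}[Separation of Types]\label{lem-separation}
Consider the space of triples $(\rho,m,v)$, where $\rho$ is Hitchin, $m=(x,y,z)\in\bM$, and $v\in\cS^{\tr}_{xz}\cup\cS^+_{xz}\cup\cS^-_{xz}$. The symbol $\bullet$ with $v\in\cS^\bullet_{xz}$ is unique, and it is a locally constant function on this space.
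\end{lemma}

\begin{proof}
Use the homogeneous coordinates $[X:Y:Z]$ in which
\[ x^1=[1:0:0],\quad x^2\cap z^2=[0:1:0],\quad z^1=[0:0:1],\quad y^1=[1:1:1]. \]
They depend continuously on $(\rho,m)$. The forms $Z$ and $X$ define $x^2$ and $z^2$, so they are nonnegative on the convex cone over $\overline\Omega_\rho$ that contains $(1,1,1)$. This cone therefore contains $(1,0,0)$ and $(0,0,1)$, and so $y^2$ has an equation $aX+cZ=(a+c)Y$ with $a,c>0$. Thus $p^{\tr}(m)=[c:0:-a]$ and $p^+(m)=[0:c:a+c]$. Proposition \ref{prop-models}(2) now gives
\[ \cS^{\tr}_{xz}=\{[1:0:-t]\mid t>0\},\qquad \cS^\pm_{xz}=\{[0:1:\pm t]\mid t>0\}. \]
In coordinates these three sets do not depend on $(\rho,m)$, and none meets the closure of another.
\end{proof}

\section{The Classification}\label{s-class}

Condition (F) attaches a point $\xi(x)\in\RP^2$ and a convex domain $C_x$ to each weakly stable leaf. The proof has three steps.
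\begin{enumerate}
\item No arc of $\xi$ lies in a line. Otherwise the holonomy is affine, a commutator acts as a saddle, and some $\overline{C_x}$ contains a half-plane.
\item Normalized powers of holonomies therefore have limits of rank one. This places all of $\xi$ in every $\overline{C_x}$, and makes $\xi$ a convex curve.
\item The developing map differs from a model by a map that slides points along geodesics. As $M$ is compact, this map is a homeomorphism isotopic to the identity.
\end{enumerate}

For readers who know \cite{NR}, the main change is that step (1) comes first and needs no prior knowledge of the holonomy. This has the following effects.
\begin{enumerate}
\item[(a)] The study of diagonalizability, eigenvalues and eigenlines in \cite[\S\S5.1.2--5.1.3]{NR} is replaced by Lemma \ref{lem-rank}.
\item[(b)] The moving triangles of \cite[\S5.1.4]{NR} are replaced by the single saddle of Lemma \ref{lem-arcs}.
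\item[(c)] We do not have to prove any continuity, non-constancy or incidence property of the two line-valued maps of \cite[\S5.1.1 and \S5.1.6]{NR}.
\end{enumerate}
In addition, step (3) removes the need to determine the images of the leaves as in \cite[\S5.2]{NR}. Altogether, the eight statements below and Lemma \ref{lem-separation} take the place of the thirty in \cite[\S5]{NR}.

\subsection{From Concavity to Hitchin Holonomy}\label{ss-holonomy}
In this subsection, $(\dev,\hol)$ is a developing pair that satisfies (F) for the foliation $\cF$. We do not assume (G).

\subsubsection{The Curve}
Let $p\colon\tM\to\RP^2$ be the first entry of $\dev$. For $x\in\R$, write the concave domain $p(f_x)$ as
\[ B_x=\RP^2-(\overline{C_x}\cup L_x). \]
Let $\xi(x)\notin B_x$ be the point about which it is lifted, so that
\begin{equation}\label{eq-dev}
\dev(m)=\bigl(p(m),\,p(m)+\xi(x)\bigr)\qquad\text{for } m\in f_x.
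\end{equation}
The point $\xi(x)$ is the only one common to all of these lines. Hence $\xi(x)$, $B_x$ and $C_x$ are all $\hol$-equivariant in $x$.

\begin{lemma}[Local Structure]\label{lem-local}
The map $\Theta\colon\tM\to\R\times\RP^2$ that sends $m\in f_x$ to $(x,p(m))$ is a local homeomorphism. Its image $\cB=\{(x,v)\mid v\in B_x\}$ is open. The map $\xi$ is continuous and locally injective.
\end{lemma}

\begin{proof}
By \eqref{eq-dev}, $\Theta(m)$ determines $\dev(m)$. So $\Theta$ is locally injective, and invariance of domain gives the first two claims.

Composing $\dev$ with a local inverse of $\Theta$ shows that $(t,v)\mapsto(v,v+\xi(t))$ is continuous and injective on a product neighborhood $I\times V$ of any given point of $\cB$. Thus $\xi$ is injective on $I$. Given $x\in I$, choose $v_1,v_2\in V$ not collinear with $\xi(x)$. For $t$ near $x$, the lines $v_1+\xi(t)$ and $v_2+\xi(t)$ are distinct and vary continuously. So their intersection $\xi(t)$ varies continuously.
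\end{proof}

\subsubsection{Non-Degeneracy}

\begin{lemma}[No Straight Arcs]\label{lem-arcs}
For every line $L$, the closed set $\xi^{-1}(L)$ has empty interior.
\end{lemma}

\begin{proof}
Suppose not. The points of $\R$ with a neighborhood that $\xi$ maps into some line form a nonempty invariant open set, which is all of $\R$ by (D1). Local injectivity makes this line unique and locally constant. So $\xi$ is a local homeomorphism from $\R$ into a single invariant line $L$. The holonomy then acts by affine maps on the plane $\mathbb A=\RP^2-L$, whose set of directions is $L$.

By \eqref{eq-dev}, a flag $(v,l)$ in the image of $\dev$ with $v\in L$ must have $l=L$. But this image is open, so $l$ could be turned slightly about $v$ without leaving it. Hence no such flag exists, and $L$ is disjoint from every $B_x$. This means that $L_x=L$ for all $x$. In particular, each $C_x$ is an open convex subset of $\mathbb A$.

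By (D3), choose $\gamma\in[\bG,\bG]$ with an attracting fixed point $x$. The linear part of $\hol(\gamma)$ has determinant $1$. Its action on $L$ near $\xi(x)$ is conjugate by $\xi$ to that of $\gamma$ near $x$, so $\xi(x)$ attracts from both sides. The linear part is therefore hyperbolic, with expanding direction $\xi(x)$. After replacing $\gamma$ by $\gamma^2$, we can choose affine coordinates on $\mathbb A$ in which
\[ \hol(\gamma)(s,t)=(\lambda s,\lambda^{-1}t),\qquad\lambda>1. \]
The open set $C_x$ contains a point off the axes, and we rescale the coordinates so that this point is $(1,1)$. By invariance, $C_x$ contains $(\lambda^n,\lambda^{-n})$ for all $n\in\Z$. By convexity, it contains the quadrant $Q=\{s>1,\ t>1\}$.

The directions of positive slope form an open arc of $L$ that ends at $\xi(x)$. Its preimage under the local homeomorphism $\xi$ is open and nonempty, so by (D1) it contains $\beta x$ for some $\beta\in\bG$. Put $\delta=\beta\gamma\beta^{-1}$. Then $\hol(\delta)$ is a saddle with expanding direction $\xi(\beta x)$. That is,
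\[ \hol(\delta)(o+ae+be')=o+\lambda ae+\lambda^{-1}be'\qquad(a,b\in\R) \]
for a point $o$ and a basis $e,e'$ in which both coordinates of $e$ are positive.

Let $v$ be any point of the half-plane $H=\{o+ae+be'\mid a>0\}$. For large $n$ we have $\hol(\delta)^nv\in Q\subset C_x$, and therefore $(\delta^{-n}x,v)\notin\cB$. The sequence $\delta^{-n}x$ is monotone and stays between two fixed points of $\delta$, so it has a limit $x'$. Since $\cB$ is open, $v\notin B_{x'}$. As $v\notin L$, this gives $v\in\overline{C_{x'}}$.

So $\overline{C_{x'}}$ contains the closure of $H$ in $\RP^2$, which contains a whole line. This contradicts proper convexity.
\end{proof}

\subsubsection{Factoring the Holonomy}

\begin{lemma}[Rank-One Limits]\label{lem-rank}
Let $w$ be an attracting fixed point of $\gamma\in\bG$, and let $A$ be a subsequential limit of $\hol(\gamma)^n/\|\hol(\gamma)^n\|$ as $n\to+\infty$. Then the image of $A$ is $\xi(w)$. Moreover, $\xi(w)\in\partial C_x$ for every fixed point $x$ of $\gamma$.
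\end{lemma}

\begin{proof}
Since $A\ne0$, the set $\mathbb P(\ker A)$ lies in a line $K$. For $v\notin K$, we have $\hol(\gamma)^nv\to Av$ along the subsequence. By Lemma \ref{lem-arcs}, we can choose $t_1,t_2,t_3$ near $w$ so that the points $\xi(t_i)$ lie off $K$ and span $\R^3$. Then
\[ A\,\xi(t_i)=\lim\xi(\gamma^nt_i)=\xi(w)\qquad(i=1,2,3), \]
which proves the first claim.

It follows that the $\hol(\gamma)$-orbit of any $v\notin K$ has $\xi(w)$ in its closure. The two open sets $C_x$ and $\RP^2-\overline{C_x}$ are $\hol(\gamma)$-invariant, and each contains such a $v$. So $\xi(w)$ lies in the closure of both.
\end{proof}

\begin{lemma}[The Center]\label{lem-center}
$\hol(\tau)$ is the identity.
\end{lemma}

\begin{proof}
Since $\tau$ is central, $\hol(\tau)$ commutes with each limit $A$ in Lemma \ref{lem-rank}, and so fixes its image $\xi(w)$. By (D2) and continuity, $\hol(\tau)$ fixes every point of $\xi(\R)$. This set is connected, so it lies in one eigenspace, and it spans $\R^3$ by Lemma \ref{lem-arcs}. Thus $\hol(\tau)$ is a real scalar matrix of determinant $1$, which is the identity.
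\end{proof}

Consequently $\hol=\rho\circ q$ for a representation $\rho$ of $\Gamma$. From now on we regard $\dev$, $p$ and $\Theta$ as maps on $\bM$, and we index $\xi(x)$, $B_x$, $C_x$ and $L_x$ by $x\in\partial\Gamma$.

\subsubsection{Hitchin Holonomy}
The next statement completes the proof of Proposition \ref{prop-one}.

\begin{proposition}[Convexity of the Curve]\label{prop-hitchin}
The representation $\rho$ is Hitchin, $\xi=\xi^1_\rho$, and $B_x\subset E_x$ for all $x\in\partial\Gamma$.
\end{proposition}

\begin{proof}
Let $\Lambda=\xi(\partial\Gamma)$. By Lemma \ref{lem-rank}, we have $(x,\xi(w))\notin\cB$ for every pole-pair $(x,w)$. Pole-pairs are dense and $\cB$ is open, so the same holds for all $(x,w)$. Thus $\Lambda\subset\overline{C_x}\cup L_x$ for every $x$. Since $\xi^{-1}(L_x)$ has empty interior, in fact
\[ \Lambda\subset\overline{C_x}\qquad\text{for every }x\in\partial\Gamma. \]

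The convex hull of $\Lambda$ in $\overline{C_x}$ does not depend on $x$. Indeed, $\Lambda$ is connected, so its preimage in $\R^3-\{0\}$ has two components $\pm\widehat\Lambda$, one in each convex cone over $\overline{C_x}$. The hull is the projection of the convex hull of $\widehat\Lambda$. Let $\Omega$ be its interior. Then $\Omega$ is nonempty by Lemma \ref{lem-arcs}, and $\Omega\subset C_x$ for every $x$. For $\gamma\neq e$ we have $\xi(\gamma^+)\in\partial C_{\gamma^-}$, so $\xi(\gamma^+)\notin\Omega$. By density, $\Lambda\subset\partial\Omega$.

Next, $\xi$ is injective. Given $s\neq t$, choose $\gamma\neq e$ with $\gamma^-\notin\{s,t\}$. For large $n$, both $\gamma^ns$ and $\gamma^nt$ lie in a neighborhood of $\gamma^+$ on which $\xi$ is injective. Equivariance then gives $\xi(s)\neq\xi(t)$.

A continuous injection between circles is onto, so $\xi\colon\partial\Gamma\to\partial\Omega$ is a homeomorphism. By Lemma \ref{lem-arcs}, the convex curve $\partial\Omega$ contains no straight arc, so no three of its points are collinear. Theorem \ref{thm-hitchin}(1) shows that $\rho$ is Hitchin. The image of $A$ in Lemma \ref{lem-rank} is then the top eigenline, so $\xi(\gamma^+)=\xi^1_\rho(\gamma^+)$ for all $\gamma\neq e$. Hence $\xi=\xi^1_\rho$ and $\Omega=\Omega_\rho$.

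Finally, $B_x$ misses $\overline\Omega_\rho$, because $\overline\Omega_\rho\subset\overline{C_x}$. The lines that occur in the image of $\dev$ form an open set of lines, and by \eqref{eq-dev} they all meet $\overline\Omega_\rho$. A tangent line is a limit of lines that miss $\overline\Omega_\rho$, so it does not occur. Thus $v+x^1\neq x^2$ for $v\in B_x$, and $B_x$ misses $x^2$ as well.
\end{proof}

\subsection{The Geodesic Leaves}
Now let $(\dev,\hol)\in\mathscr P$, so that (G) also holds. We keep the notation of \S\ref{ss-holonomy}.

\begin{lemma}[Trichotomy]\label{lem-type}
There is a unique $\bullet\in\{\tr,+,-\}$ such that $p(g_{xz})\subset\cS^\bullet_{xz}$ for all $x\neq z$.
\end{lemma}

We call $\bullet$ the \emph{type} of the structure. For the models, this agrees with the earlier use of the word.

\begin{proof}
Let $(x,z)$ be the pole-pair of $\gamma$. The set $p(g_{xz})$ is $\rho(\gamma)$-invariant. It lies in a line by (G), and it has more than one point by Lemma \ref{lem-local}. So this line is invariant. Having three distinct real eigenvalues, $\rho(\gamma)$ preserves exactly three lines, and these must be $x^2$, $z^2$ and $x^1+z^1$. Therefore
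\[ p(x,y,z)\in x^2\cup z^2\cup(x^1+z^1) \]
whenever $(x,z)$ is a pole-pair. This condition is closed, so it holds on all of $\bM$.

Since also $p(x,y,z)\in E_x$, Proposition \ref{prop-models}(2) places this point in one of the three sets $\cS^\bullet_{xz}$. By Lemma \ref{lem-separation}, the symbol $\bullet$ is constant on the connected space $\bM$.
\end{proof}

\begin{proposition}[Straightening]\label{prop-straighten}
A structure in $\mathscr P$ of type $\bullet$ with holonomy $\rho\circ q$ is equivalent to the model of type $\bullet$ associated to $\rho$.
\end{proposition}

\begin{proof}
Since $B_x\subset E_x$, Proposition \ref{prop-models}(1) lets us define
\[ h=(\Theta^\bullet)^{-1}\circ\Theta\colon\bM\to\bM. \]
This map is continuous, locally injective and $\Gamma$-equivariant. By \eqref{eq-dev}, it satisfies $\dev=\Phi^\bullet_\rho\circ h$. By Lemma \ref{lem-type}, it sends each $g_{xz}$ into itself. So $h(m)=\phi_{u(m)}(m)$ for a continuous $\Gamma$-invariant function $u\colon\bM\to\R$. This function is bounded, because $M$ is compact.

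Parametrize a leaf by $t\mapsto\phi_t(m)$. On this leaf, $h$ is the map $t\mapsto t+u(\phi_t(m))$. It is locally injective and at bounded distance from the identity, so it is an increasing homeomorphism of $\R$. The same is then true of its convex combinations with the identity. Hence the maps
\[ h_s(m)=\phi_{su(m)}(m),\qquad 0\le s\le1, \]
are continuous equivariant bijections of $\bM$. They descend to continuous bijections of the compact manifold $M$, and so to an isotopy that starts at the identity. The final map preserves every leaf of $\cG$, and hence every leaf of $\cF$. It is the required equivalence.
\end{proof}

\subsection{Conclusion}

\begin{lemma}[Invariance of Type]\label{lem-invariance}
Equivalent structures in $\mathscr P$ have the same type.
\end{lemma}

\begin{proof}
The sets $\cS^\bullet_{xz}$ are natural under conjugation, so the action of $\SL_3(\R)$ preserves the type. Let $\varphi$ be a homeomorphism of $M$ that is isotopic to the identity and preserves $\cF$ and $\cG$. Lifting an isotopy gives a homeomorphism $\overline\varphi$ of $\bM$. It suffices to show that $\overline\varphi$ preserves each $g_{xz}$.

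The map $\overline\varphi$ commutes with $\Gamma$, so it moves points a bounded distance. Hence $\overline\varphi(g_{xz})$ is $g_{xz}$ or $g_{zx}$. Write $\overline\varphi(f_x)=f_{x'}$. Then $x'\in\{x,z\}$ for every $z\neq x$. This forces $x'=x$, and so $\overline\varphi(g_{xz})=g_{xz}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
Every equivalence class meets $\mathscr P$. It contains a model by Lemma \ref{lem-type} and Proposition \ref{prop-straighten}. The type is unique by Lemma \ref{lem-invariance}, and an equivalence changes the holonomy only by conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-moduli}]
The claim about the holonomy follows from Proposition \ref{prop-one}.

Fix $m_0\in\bM$. The triple $(\rho,m_0,p(m_0))$ depends continuously on the structure in $\mathscr P$. By Lemma \ref{lem-separation}, the type is therefore locally constant on $\mathscr P$. By Lemma \ref{lem-invariance}, it divides $\Dcff$ into three disjoint open sets $\mathscr C^{\tr}$, $\mathscr C^+$ and $\mathscr C^-$.

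Each holonomy map $\mathscr C^\bullet\to\Hit_3(S)$ is continuous. It is surjective by Proposition \ref{prop-models} and injective by Proposition \ref{prop-straighten}. Its inverse is induced by $\rho\mapsto(\Phi^\bullet_\rho,\rho\circ q)$, which is continuous because $\Phi^\bullet_\rho(m)$ is jointly continuous in $(\rho,m)$. So each $\mathscr C^\bullet$ is homeomorphic to the connected space $\Hit_3(S)$, and these three sets are the components of $\Dcff$.
\end{proof}

\end{document}
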